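\documentclass[11pt]{amsart}
\usepackage[a4paper, total={6.5in, 9.2in}]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{thmA}{Theorem}
\renewcommand{\thethmA}{\Alph{thmA}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\newcommand{\C}{\mathbb C}
\newcommand{\T}{\mathcal T}
\newcommand{\CA}{\mathcal C_A}
\newcommand{\FI}{\mathsf{FI}}

\title{Representation stability for unitary tensor categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

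\begin{abstract}
We prove that finitely generated modules over the stability category of the algebras $\End(X^{\otimes n})$ are noetherian and representation stable, for every object $X$ of a unitary tensor category and every compatible choice of trivial modules. The proof rests on the positivity of the categorical trace and uses no diagram basis, classification of simple modules, or explicit branching rule.
\end{abstract}

\maketitle

\section{Introduction}

A sequence of representations is representation stable if its decomposition into irreducibles is eventually independent of $n$. This requires a way to name the irreducibles consistently. For the symmetric groups, Church--Farb \cite{CF} use the padded partitions $\lambda[n]=(n-|\lambda|,\lambda_1,\lambda_2,\dots)$, and Church--Ellenberg--Farb \cite{CEF} prove that finitely generated complex $\FI$-modules are stable in this sense. Patzt \cite{Pa} brought the subject to the Temperley--Lieb, Brauer, and partition algebras. He attached to each family a stability category, modelled on Randal-Williams--Wahl \cite{RW}, and studied its modules by means of a diagram basis, the list of simple modules, and the branching rules. For a general diagram algebra none of these three is known. We show that positivity can replace all of them.

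Let $\T$ be a unitary tensor category, that is, a rigid C$^*$-tensor category with simple unit. Let $X$ be an object of $\T$ with categorical dimension $d(X)$, and write $X^n=X^{\otimes n}$. We call the sequence of algebras
\[A_n=\End(X^n)\]
a \emph{unitary tower}. Unitary towers include the even box algebras of all subfactor planar algebras \cite{J} and the centralizer algebras of all compact groups and compact quantum groups. To define a stability category one needs trivial modules. These are given by an \emph{augmentation}, a sequence of unital algebra homomorphisms
\[\varepsilon_n\colon A_n\to\C\qquad\text{with}\qquad \varepsilon_{a+b}(x\otimes y)=\varepsilon_a(x)\varepsilon_b(y).\]
Patzt's construction then gives a category $\CA$ with $\Hom_{\CA}(m,n)=A_n\otimes_{A_{n-m}}\C$.

Here are some augmented unitary towers. The coefficient of the identity diagram is an augmentation of the Temperley--Lieb algebras with $\delta\ge2$, of the even Fuss--Catalan algebras \cite{BJ} with parameters $\ge2$, and of the algebras of each category of noncrossing partitions \cite{BS} with integer parameter $\ge4$. If $X$ is the irreducible representation of highest weight $\omega$ of a compact connected Lie group, or of a $q$-deformation with $q>0$, then the action on the summand of highest weight $n\omega$ is an augmentation. This covers the images of the Hecke algebras and the symplectic Birman--Murakami--Wenzl algebras in tensor space, and Kuperberg's spiders \cite{Ku}. The images of the Brauer algebras in $\End((\C^N)^{\otimes n})$, for $N\ge2$, are augmented by their action on traceless symmetric tensors.

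In Theorems \ref{A}, \ref{B}, and \ref{D}, the tower $(A_n)$ is an arbitrary augmented unitary tower.

\begin{thmA}\label{A}
If a $\CA$-module is generated by elements of degrees $m_1,\dots,m_k$, then each of its submodules is generated by at most $d(X)^{2m_1}+\dots+d(X)^{2m_k}$ elements. In particular, finitely generated $\CA$-modules are noetherian and finitely presented.
\end{thmA}

The consistent names for simple modules can be read off the Bratteli diagram. Call a sequence $(L_n)_{n\ge n_0}$ of simple $A_n$-modules a \emph{ray} if $L_m$ occurs exactly once in the restriction of $L_n$ whenever $n>m\ge n_0$. So a ray is an infinite path in the Bratteli diagram that is the only path between any two of its vertices. A \emph{label} $\lambda$ is a ray up to eventual isomorphism, and we write $A_n(\lambda[n])$ for its $n$th term. For the Temperley--Lieb algebras, the labels are exactly the padded partitions.

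\begin{thmA}\label{B}
Every finitely generated $\CA$-module $V$ is representation stable. In particular, there are finitely many labels $\lambda$ and integers $c_\lambda$ such that
\[V_n\cong\bigoplus_\lambda A_n(\lambda[n])^{\oplus c_\lambda}\qquad\text{for all large }n.\]
Moreover, $V$ has a finite filtration by submodules in which each quotient is, in all large degrees, either zero or $A_n(\lambda[n])$ for a single label $\lambda$.
\end{thmA}

The same argument gives a statement about fusion rules that involves no augmentation. Write $[U:S]$ for the multiplicity of a simple object $S$ in $U$. A sequence $(S_n)_{n\ge n_0}$ of simple objects is a \emph{ray} if $[S_m\otimes X^{n-m}:S_n]=1$ whenever $n>m\ge n_0$. For instance, if a half-line in the principal graph of a subfactor is the unique shortest path between any two of its vertices, then its even vertices form a ray.

\begin{thmA}\label{C}
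Let $X$ and $Y$ be objects of a unitary tensor category and let $(S_n)$ be a ray. Then there are finitely many rays $(T^i_n)$ and positive integers $c_i$ with $\sum c_i^2\le d(Y)^2$ such that, for all large $n$, the $T^i_n$ are pairwise nonisomorphic and
\[Y\otimes S_n\cong\bigoplus_i (T^i_n)^{\oplus c_i}.\]
\end{thmA}

Let $p_n\in A_n$ be the central projection of the trivial module. For the Temperley--Lieb algebras this is the Jones--Wenzl projection. Our last theorem says that its local characterization and Wenzl's recursion \cite{We} have analogues in every augmented unitary tower. We write $1_n$ for the identity of $X^n$.

\begin{thmA}\label{D}
There are $r\in\mathbb N$ and $b_1,\dots,b_k\in A_{r+1}$, with $k\le d(X)^2$, such that the following hold for all $n\ge r$.
\begin{enumerate}
\item[(a)] $p_n$ is the largest projection that lies below $1_i\otimes p_r\otimes1_{n-r-i}$ for all $0\le i\le n-r$.
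\item[(b)] There are unique scalars $\gamma_i(n)$ with
\[p_{n+1}=\sum_{i=1}^k\gamma_i(n)\,(1_1\otimes p_n)(b_i\otimes1_{n-r})(1_1\otimes p_n).\]
\end{enumerate}
\end{thmA}

The proof has two main steps. First, the normalized categorical dimension of a submodule of a free module can only increase with $n$, and each new generator increases it by a definite amount. This proves a noetherian theorem along \emph{every} path of simple objects. Second, if the constituents of $Y\otimes S_n$ kept branching, we could use the branching to build a path along which that theorem fails.

Noetherianity has been studied before for the classical families. Gan--Ta \cite{GT} prove it for Patzt's three categories in the semisimple case, extending an averaging argument of Gan--Li \cite{GL}. Their argument is the closest to our first step. It takes as input that the endomorphism algebras of the free modules stabilize degreewise, which for us is an output (Corollary \ref{cor:Phi}). Muljat--Ta \cite{MT} treat the Brauer, partition, rook, and rook--Brauer algebras for all parameters by restricting to $\FI$. No such reduction is possible here, because our free modules can grow exponentially (Remark \ref{rem:growth}). For $\FI$, the filtration in Theorem \ref{B} is due to Sam--Snowden \cite{SS}. For the highest weight ray of a compact connected Lie group, noetherianity follows from Hilbert's basis theorem, the stability of multiplicities is classical, and Theorem \ref{D}(a) with $r=2$ is a theorem of Kostant.

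In operator algebras, the images of the $p_n$ form what is called a subproduct system. The compression maps that we use appear in the work of Vaes--Vergnioux \cite{VV} on free orthogonal quantum groups and of Bhattacharjee--Giselsson--Neshveyev \cite{BGN} on $q$-deformations. Those papers analyze them through Jones--Wenzl projections and Clebsch--Gordan coefficients, and Proposition \ref{prop:conv} is a qualitative estimate of the same kind for arbitrary rays. Lemma \ref{lem:small} is a standard form of the Pimsner--Popa inequality \cite{PP}. The principal graph stability of Popa \cite{Po} and Bigelow--Penneys \cite{BP} is a different phenomenon, concerning graphs that do not branch at all at some depth.

Our results do not contain those of \cite{Pa}. The full Brauer and partition algebras grow too fast to form unitary towers. We also give no explicit stable range, and Remark \ref{rem:range} shows that none exists in terms of $d(X)$ and the degrees of a presentation.

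\section{Stability categories}

In this section we define $\CA$ and describe the submodules of its free modules inside $\T$.

We take $\T$ to be strict and closed under direct sums and subobjects. The following facts, from \cite{LR} and \cite[\S\S2.1--2.2]{NT}, are all that we need about it.
\begin{enumerate}
\item[(T1)] $\T$ is semisimple and each $\End(U)$ is a finite-dimensional C$^*$-algebra. Subobjects of $U$ correspond to (self-adjoint) projections in $\End(U)$. The image of a morphism $g$ corresponds to the support projection of $gg^*$.
\item[(T2)] Each $Y$ has a conjugate $\bar Y$, and $\Hom(Y\otimes U,V)\cong\Hom(U,\bar Y\otimes V)$.
\item[(T3)] There are faithful positive functionals $\Tr$ on the algebras $\End(U)$ with $\Tr(fg)=\Tr(gf)$ for all $f\colon U\to V$ and $g\colon V\to U$. The dimension $d(U)=\Tr(1_U)$ is additive and multiplicative, and $d(\bar U)=d(U)$.
\item[(T4)] There are partial traces $E_Z\colon\End(U\otimes Z)\to\End(U)$ with
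\[\Tr(E_Z(y))=\Tr(y),\qquad E_Z((x\otimes1_Z)y)=xE_Z(y),\qquad E_Z(1_Y\otimes y)=1_Y\otimes E_Z(y).\]
\end{enumerate}
We write $\ell(U)$ for the length of $U$, and $\tr=\Tr/d(U)$ for the normalized trace on $\End(U)$ when $U\ne0$.

Let $\varepsilon$ be an augmentation. As $A_n$ is a product of matrix algebras, there is a unique nonzero central projection $p_n\in A_n$ with $xp_n=\varepsilon_n(x)p_n$ for all $x$. Its image $X_n\subset X^n$ is simple and $[X^n:X_n]=1$. Since $\varepsilon_{a+b}(p_a\otimes p_b)=1$, we have
\begin{equation}\label{eq:sub}
X_{a+b}\subset X_a\otimes X_b\subset X_a\otimes X^b\subset X^{a+b}.
\end{equation}

\begin{Def}[{cf.\ \cite[Theorem 2.1]{Pa}}]
The \emph{stability category} $\CA$ has objects $0,1,2,\dots$. For $m\le n$ put
\[\Hom_{\CA}(m,n)=A_n\otimes_{A_{n-m}}\C,\]
where $A_{n-m}$ sits in $A_n$ as $1_m\otimes A_{n-m}$ and acts on $\C$ by $\varepsilon_{n-m}$. For $m>n$ there are only zero morphisms. Writing $[x]$ for the class of $x\in A_n$, composition is given by $[x]\circ[y]=[x(y\otimes1_{n-m})]$ for $y\in A_m$.
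\end{Def}

Composition is well defined. Indeed, replacing $x$ by $x(1_m\otimes a)$ and $y$ by $y(1_l\otimes b)$ multiplies the right-hand side by $\varepsilon(b\otimes a)=\varepsilon(b)\varepsilon(a)$.

A \emph{$\CA$-module} is a linear functor $V$ from $\CA$ to complex vector spaces. Each $V_n$ is an $A_n$-module. The class $[1_{n+1}]\in\Hom_{\CA}(n,n+1)$ induces a map $\phi\colon V_n\to V_{n+1}$, which is linear over $A_n\cong A_n\otimes1_1$. The $A_n$ and the maps $\phi$ generate all morphisms. The \emph{free module} $M(m)=\Hom_{\CA}(m,-)$ surjects onto any module generated by one element of degree $m$.

Put $q^m_n=1_m\otimes p_{n-m}$. The map $[x]\mapsto xq^m_n$ gives an identification
\begin{equation}\label{eq:free}
M(m)_n=A_nq^m_n,\qquad\phi(x)=(x\otimes1_1)q^m_{n+1}.
\end{equation}

We will work with the following counterpart of modules in $\T$, which needs no augmentation. It is important for us that the index set may have gaps.

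\begin{Def}
Let $I\subset\mathbb N$ be infinite. A \emph{system} $N$ on $I$ consists of objects $N_n$ for $n\in I$ and morphisms
\[\mu_{m,n}\colon N_m\otimes X^{n-m}\to N_n\qquad(m<n\text{ in }I)\]
with $\mu_{l,n}=\mu_{m,n}(\mu_{l,m}\otimes1)$. It is a \emph{path} if all $N_n$ are simple and $\mu_{m,n}\neq0$ for consecutive elements $m<n$ of $I$.

We let $N_n^\circ\subset N_n$ be the image of $\mu_{m,n}$, where $m$ is the predecessor of $n$ in $I$. For $n=\min I$ we put $N_n^\circ=0$.
\end{Def}

A system is specified by an arbitrary choice of $\mu_{m,n}$ for consecutive $m<n$. Subsystems and quotients are formed degreewise. For an object $Y$, the objects $Y\otimes N_n$ and the maps $1_Y\otimes\mu_{m,n}$ form a system $Y\otimes N$.

Fix $m$. By \eqref{eq:sub}, the objects $X_{n-m}$ for $n\ge m$ form a path, with the orthogonal projections as structure maps. Let $F^m$ be the tensor product of $X^m$ with this path. Thus $F^m_n=X^m\otimes X_{n-m}$ is the image of $q^m_n$.

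\begin{lem}\label{lem:dict}
There is an inclusion-preserving bijection between submodules $W\subset M(m)$ and subsystems $N\subset F^m$. It is given by $W_n=A_ne_n$, where $e_n$ is the projection onto $N_n$. The $A_n$-module generated by $\phi(W_{n-1})$ is $A_ne_n^\circ$, where $e_n^\circ$ is the projection onto $N^\circ_n$. If $W'\subset W$ corresponds to $N'\subset N$, then
\[W_n/W'_n\cong\Hom(N_n/N'_n,X^n).\]
\end{lem}

\begin{proof}
Each left ideal of $A_n$ contained in $A_nq^m_n$ has the form $A_ne_n$ for a unique projection $e_n\le q^m_n$. By \eqref{eq:free}, $\phi(A_ne_n)$ generates the left ideal $A_{n+1}g^*$, where $g=q^m_{n+1}(e_n\otimes1_1)$. This ideal is generated by the projection onto the image of $g$, which is $\mu_{n,n+1}(N_n\otimes X)$. This proves the first two assertions. For the last one, $A_ne_n/A_ne_n'\cong A_n(e_n-e_n')$, and the image of $e_n-e'_n$ is isomorphic to $N_n/N'_n$.
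\end{proof}

\section{Representation stability}

We begin with the little representation theory that we need and the definition of stability. We then prove noetherianity, deduce representation stability from it, and finally obtain the stability of coinvariants. In \cite{CEF,Pa} the stability of coinvariants is the starting point. Throughout, $Y$ is a nonzero object of $\T$.

\subsection{Semisimple representation theory of $A_n$}

The simple $A_n$-modules are the spaces $A_n(T)=\Hom(T,X^n)$, where $T$ runs through the simple constituents of $X^n$. Decomposing the first factor of $X^n=X^m\otimes X^{n-m}$ gives
\begin{equation}\label{eq:branch}
[\Res^{A_n}_{A_m}A_n(T):A_m(S)]=[S\otimes X^{n-m}:T].
\end{equation}

The constituents of $Y\otimes S$ cannot be small, however large the simple object $S$ is.

\begin{lem}\label{lem:small}
Let $S$ be simple. If a projection $e\in\End(Y\otimes S)$ has an image of length $k$, then $\tr(e)\ge k/d(Y)^2$. Moreover,
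\[\ell(Y\otimes S)\le\dim\End(Y\otimes S)\le d(Y)^2.\]
\end{lem}

\begin{proof}
For simple $T$ put $c_T=[Y\otimes S:T]=[\bar Y\otimes T:S]$. Taking dimensions gives $c_Td(S)\le d(Y)d(T)$. If $c_T\ge1$, a projection onto a copy of $T$ therefore has normalized trace
\[\frac{d(T)}{d(Y)d(S)}\ge\frac1{d(Y)^2}.\]
Also $d(S)\sum c_T^2\le d(Y)\sum c_Td(T)=d(Y)^2d(S)$.
\end{proof}

\begin{lem}\label{lem:trace}
Let $S$ and $S'$ be simple and let $w\colon S'\to S\otimes Z$ be an isometry. Then the compression
\[\Phi\colon\End(Y\otimes S)\to\End(Y\otimes S'),\qquad\Phi(x)=(1_Y\otimes w^*)(x\otimes1_Z)(1_Y\otimes w),\]
satisfies $\tr(\Phi(x))=\tr(x)$.
\end{lem}

\begin{proof}
Since $S$ is simple, $E_Z(ww^*)$ is a scalar. Its trace is $\Tr(w^*w)=d(S')$, so the scalar is $d(S')/d(S)$. By (T3) and (T4),
\[\Tr(\Phi(x))=\Tr\big((x\otimes1_Z)(1_Y\otimes ww^*)\big)=\Tr\big(x(1_Y\otimes E_Z(ww^*))\big)=\frac{d(S')}{d(S)}\Tr(x).\]
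Divide by $d(Y)d(S')$.
\end{proof}

\subsection{Definitions of representation stability}

Rays of simple objects and of simple modules were defined in the introduction. By \eqref{eq:branch}, the rays of modules are the sequences $A_n(T_n)$, where $(T_n)$ is a ray of objects and $T_n$ occurs in $X^n$. Two rays are \emph{equivalent} if their terms are isomorphic for all large $n$.

A ray of objects $S$ becomes a path once we choose nonzero maps $S_n\otimes X\to S_{n+1}$. These are unique up to scalars, and we always assume that a choice has been made. By \eqref{eq:sub}, $(X_{n-m})_{n\ge m}$ is a ray. So $F^m$ has the form $Y\otimes S$ for a ray $S$.

\begin{lem}\label{lem:meet}
If $S$ and $T$ are inequivalent rays, then $S_n\not\cong T_n$ for all large $n$.
\end{lem}

\begin{proof}
Otherwise there are $a<n<b$ with $S_a\cong T_a$, $S_n\not\cong T_n$, and $S_b\cong T_b$. Then $S_a\otimes X^{n-a}$ contains $S_n\oplus T_n$, and so $[S_a\otimes X^{b-a}:S_b]\ge2$.
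\end{proof}

\begin{Def}\label{def:stab}
A $\CA$-module $V$ is \emph{representation stable} if there are finitely many labels $\lambda$ and integers $c_\lambda$ such that the following hold for all large $n$.
\begin{description}
\item[Injectivity] $\phi\colon V_n\to V_{n+1}$ has zero kernel.
\item[Surjectivity] $\phi(V_n)$ generates the $A_{n+1}$-module $V_{n+1}$.
\item[Multiplicity stability] $V_n\cong\bigoplus_\lambda A_n(\lambda[n])^{\oplus c_\lambda}$.
\end{description}
\end{Def}

By Lemma \ref{lem:meet}, the $c_\lambda$ are determined by $V$.

\begin{rem}
This agrees with the classical definitions. Consider the lattice of partitions with at most $N$ rows. It is the Bratteli diagram of $\End_{\mathrm U(N)}((\C^N)^{\otimes n})$, and for $N=2$ also that of the Temperley--Lieb algebras with $\delta\ge2$. Two boxes added consecutively along a ray are adjacent, as otherwise they could be added in the other order. Three consecutive boxes cannot turn a corner, as the fourth box of their $2\times2$ square would have to be added between the first and the third. So all boxes are added to the first row, and the rays are the sequences $\lambda[n]$ of \cite{CF,Pa}.

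By Pieri's rule, a complex $\FI$-module generated in degrees $<N$ involves only partitions with at most $N$ rows. It is therefore a module over the stability category of this tower. Thus Theorem \ref{B} contains the representation stability of finitely generated complex $\FI$-modules.
\end{rem}

\subsection{From traces to noetherianity}

The next proposition holds for all paths, and not only for rays. We will need this generality in the proof of Proposition \ref{prop:nobranch}.

\begin{prop}\label{prop:noeth}
Let $S$ be a path on $I$ and let $N$ be a subsystem of $Y\otimes S$. Then
\[\sum_{n\in I}\ell(N_n/N_n^\circ)\le d(Y)^2.\]
In particular, the subsystems of $Y\otimes S$ satisfy the ascending chain condition.
\end{prop}

\begin{proof}
Let $e_n^\circ\le e_n$ be the projections onto $N_n^\circ\subset N_n$. Let $m<n$ be consecutive in $I$. Since $S_n$ is simple, the structure map of $S$ is a nonzero multiple of $w^*$ for an isometry $w\colon S_n\to S_m\otimes X^{n-m}$. Let $\Phi$ be the compression defined by $w$.

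We have $\Phi(e_m)=gg^*$, where $g=(1_Y\otimes w^*)(e_m\otimes1)$. The morphism $g$ has norm at most $1$ and image $N_n^\circ$, so
\begin{equation}\label{eq:mono}
\Phi(e_m)\le e_n^\circ\le e_n.
\end{equation}
Lemma \ref{lem:trace} gives $\tr(e_m)\le\tr(e_n^\circ)$, and then Lemma \ref{lem:small} gives
\[\tr(e_n)-\tr(e_m)\ \ge\ \tr(e_n-e_n^\circ)\ \ge\ \frac{\ell(N_n/N^\circ_n)}{d(Y)^2}.\]
For $n=\min I$ the same inequality holds with $0$ in place of $\tr(e_m)$. Summing over $n$ and using $\tr(e_n)\le1$ proves the bound.

It follows that every subsystem is generated by finitely many of its terms, each of finite length. Applying this to the union of an ascending chain shows that the chain terminates.
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
Let $W\subset M(m)$ be a submodule. By Lemma \ref{lem:dict} and Proposition \ref{prop:noeth} with $Y=X^m$, the lengths of the $A_n$-modules $W_n/A_n\phi(W_{n-1})$ add up to at most $d(X)^{2m}$. Lifting one generator of each simple summand gives a generating set of $W$.

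Now let $V$ be generated by $v_1,\dots,v_k$ of degrees $m_1,\dots,m_k$, and let $V^j$ be generated by $v_1,\dots,v_j$. Then $V^j/V^{j-1}$ is a quotient of $M(m_j)$. For a submodule $W\subset V$, the module $(W\cap V^j)/(W\cap V^{j-1})$ is therefore a quotient of a submodule of $M(m_j)$. It needs at most $d(X)^{2m_j}$ generators, and the bound follows. Applying the bound to the kernel of $\bigoplus M(m_j)\to V$ shows that $V$ is finitely presented.
\end{proof}

\subsection{From noetherianity to representation stability}

We first show that a path which stays close to a ray is eventually a ray itself.

\begin{prop}\label{prop:nobranch}
Let $S$ be a ray, let $I$ be an infinite set of its indices, and for $n\in I$ let $T_n$ be a simple constituent of $Y\otimes S_n$. Assume that
\[b(m,n):=[T_m\otimes X^{n-m}:T_n]\ge1\qquad\text{for all }m<n\text{ in }I.\]
Then $b(m,n)=1$ for all $m<n$ in $I$ with $m$ sufficiently large.
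\end{prop}

\begin{proof}
Suppose not. Then there are infinitely many disjoint intervals $[m,n]$ with $b(m,n)\ge2$. Since $b(l,n)\ge b(l,m)b(m,n)$, it follows that $b(l,n)\to\infty$ as $n\to\infty$ for each fixed $l$. So we can choose $n_0<n_1<\cdots$ in $I$ with
\[b(n_{k-1},n_k)>k\qquad\text{for all }k\ge1.\]
By (T2), there are isometries $f_k\colon S_{n_k}\to\bar Y\otimes T_{n_k}$.

We will make the $T_{n_k}$ into a path $T$ on $\{n_0,n_1,\dots\}$. Write $\nu_{i,k}\colon T_{n_i}\otimes X^{n_k-n_i}\to T_{n_k}$ for its structure maps. We want them to satisfy
\begin{equation}\label{eq:orth}
f_k^*\,(1_{\bar Y}\otimes\nu_{i,k})\,(f_i\otimes1)=0\qquad\text{for all }0\le i<k.
\end{equation}
Suppose that $\nu_{0,1},\dots,\nu_{k-2,k-1}$ have been chosen. The left-hand side of \eqref{eq:orth} depends linearly on $\nu_{k-1,k}$. It lies in $\Hom(S_{n_i}\otimes X^{n_k-n_i},S_{n_k})$, which is one-dimensional because $S$ is a ray. Thus \eqref{eq:orth} imposes $k$ homogeneous linear conditions on $\nu_{k-1,k}$. This morphism ranges over a space of dimension $b(n_{k-1},n_k)>k$, so there is a nonzero solution. This constructs $T$.

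Let $N\subset\bar Y\otimes T$ be the subsystem generated by the images of all the $f_k$. Then $N^\circ_{n_k}$ is the sum of the images of $(1_{\bar Y}\otimes\nu_{i,k})(f_i\otimes1)$ for $i<k$. By \eqref{eq:orth} it is annihilated by $f_k^*$. But $N_{n_k}$ is not, since $f_k^*f_k=1$. Hence $N_{n_k}\ne N_{n_k}^\circ$ for every $k$, which contradicts Proposition \ref{prop:noeth}.
\end{proof}

Call a system on $\{n\ge n_0\}$ \emph{torsion} if its terms vanish for all large $n$. Call it \emph{thin} if, after discarding finitely many degrees, its terms form a ray and its structure maps are nonzero.

\begin{thm}\label{thm:filt}
Let $S$ be a ray. Every subquotient $P$ of the system $Y\otimes S$ has a finite filtration by subsystems whose quotients are torsion or thin.
\end{thm}

\begin{proof}
We use induction on $s=\limsup_n\ell(P_n)$, which is finite by Lemma \ref{lem:small}. If $s=0$, then $P$ is torsion. Otherwise, Proposition \ref{prop:noeth} lets us choose a subsystem $N\subset P$ that is maximal such that $Q=P/N$ is not torsion. It suffices to show that $Q$ is thin, because then $\limsup_n\ell(N_n)=s-1$.

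By maximality, the quotient of $Q$ by any nonzero subsystem is torsion. Applying this to the subsystem generated by a nonzero subobject $T\subset Q_m$, we find that
\begin{equation}\label{eq:onto}
\mu_{m,n}\colon T\otimes X^{n-m}\to Q_n\quad\text{is surjective for all large }n.
\end{equation}

Suppose that $\ell(Q_n)\ge2$ for infinitely many $n$. Each $Q_m$ has only finitely many simple constituents up to isomorphism. By \eqref{eq:onto} and semisimplicity, we can therefore choose an infinite set $I$ of these $n$ with the following property: for all $m<n$ in $I$ and every simple constituent $T$ of $Q_m$, the object $Q_n$ is a direct summand of $T\otimes X^{n-m}$.

Pick any simple constituent $T_n$ of $Q_n$ for each $n\in I$. These satisfy the hypothesis of Proposition \ref{prop:nobranch}. But for all $l<m<n$ in $I$ we have
\[[T_l\otimes X^{n-l}:T_n]\ \ge\ [Q_m\otimes X^{n-m}:T_n]\ \ge\ \ell(Q_m)\ \ge\ 2,\]
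which contradicts its conclusion. Hence $\ell(Q_n)\le1$ for all large $n$.

By \eqref{eq:onto}, the map $Q_n\otimes X\to Q_{n+1}$ is surjective for all large $n$. If $Q_n$ vanished for one such $n$, then $Q$ would be torsion. So $Q$ is a path in large degrees. Applying Proposition \ref{prop:nobranch} with $T_n=Q_n$ shows that it is eventually a ray.
\end{proof}

\begin{proof}[Proof of Theorem \ref{C}]
Apply Theorem \ref{thm:filt} to $Y\otimes S$. By semisimplicity, $Y\otimes S_n$ is, for large $n$, the direct sum of the $n$th terms of the thin quotients. Collect equivalent rays. The resulting terms are eventually pairwise nonisomorphic by Lemma \ref{lem:meet}, and Lemma \ref{lem:small} gives $\sum c_i^2\le d(Y)^2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
As in the proof of Theorem \ref{A}, the module $V$ has a finite filtration whose quotients are quotients of free modules $M(m)$. By Lemma \ref{lem:dict} these correspond to quotients of the systems $F^m$. Using Theorem \ref{thm:filt}, we refine the filtration so that each quotient $L$ corresponds to a subquotient $Q$ of some $F^m$ that is torsion or thin.

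We have $L_n\cong\Hom(Q_n,X^n)$. If $Q$ is torsion, then $L_n=0$ for large $n$. Suppose that $Q$ is thin. Since $Q_n$ occurs in $F^m_n\subset X^n$, equation \eqref{eq:branch} shows that $L_n\cong A_n(\lambda[n])$ for some label $\lambda$ and all large $n$. Moreover $Q_n\otimes X\to Q_{n+1}$ is surjective for large $n$, so $\phi(L_n)$ generates $L_{n+1}$ by Lemma \ref{lem:dict}. In particular $\phi\colon L_n\to L_{n+1}$ is nonzero, and hence injective because $L_n$ is simple.

This is the filtration claimed. Multiplicity stability follows because $A_n$ is semisimple. For large $n$, the map $\phi$ is injective on every quotient of the filtration, and therefore on $V_n$. Surjectivity holds once $n$ is at least the largest degree of a generator.
\end{proof}

\begin{cor}
In the Serre quotient of the finitely generated $\CA$-modules by those that vanish in large degrees, every object has finite length. The simple objects correspond bijectively to the labels that occur in the free modules.
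\end{cor}

\begin{proof}
Consider a module $L$ with $L_n\cong A_n(\lambda[n])$ and $\phi\ne0$ for large $n$. A submodule that is nonzero in one large degree equals $L$ from there on, so $L$ is simple in the quotient. As $\lambda$ is a label, each $\phi$ is unique up to a scalar. Hence two such modules are isomorphic in large degrees exactly when their labels agree. Now apply the filtration from the preceding proof.
\end{proof}

\subsection{From representation stability to stable coinvariants}

We now show that the decomposition in Theorem \ref{C} is asymptotically compatible with the structure maps.

Fix one representative $T$ of each equivalence class of rays. Choose isometries $T_{n+1}\to T_n\otimes X$ and denote their composites by $w^T_{m,n}\colon T_n\to T_m\otimes X^{n-m}$. Let $F=Y\otimes S$ for a ray $S$. After rescaling the structure maps of $S$, those of $F$ are the adjoints of isometries $w_{m,n}\colon F_n\to F_m\otimes X^{n-m}$. For two families of morphisms we write $x_{m,n}\approx y_{m,n}$ if
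\[\lim_{m\to\infty}\ \sup_{n>m}\|x_{m,n}-y_{m,n}\|=0.\]

\begin{prop}\label{prop:conv}
There are representatives $T^1,\dots,T^k$, possibly with repetitions, and for large $n$ isometries $u^i_n\colon T^i_n\to F_n$ whose images form an orthogonal decomposition of $F_n$, such that
\[w_{m,n}u^i_n\approx(u^i_m\otimes1)\,w^{T^i}_{m,n}.\]
\end{prop}

\begin{proof}
By Theorem \ref{thm:filt}, after discarding finitely many degrees there is a filtration $0=N^0\subset\dots\subset N^k=F$ in which $N^i/N^{i-1}$ is a path with terms isomorphic to those of a representative $T^i$. Let $e^i_n$ be the projection onto $N^i_n$. Choose isometries $u^i_n\colon T^i_n\to F_n$ with $u^i_nu^{i*}_n=e^i_n-e^{i-1}_n$.

Identify $N^i_n/N^{i-1}_n$ with $T^i_n$ by means of $u^{i*}_n$. Since $T^i$ is a ray, the structure maps of this quotient are
\[u^{i*}_n\,w_{m,n}^*\,(u^i_m\otimes1)=c^i_{m,n}\,(w^{T^i}_{m,n})^*\]
for nonzero scalars satisfying $c^i_{l,n}=c^i_{l,m}c^i_{m,n}$. Multiplying the $u^i_n$ successively by scalars of modulus one, we make all $c^i_{n,n+1}$ positive, and hence all $c^i_{m,n}$.

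Put $\Phi_{m,n}(x)=w_{m,n}^*(x\otimes1)w_{m,n}$. As in \eqref{eq:mono}, the element $e^i_n-\Phi_{m,n}(e^i_m)$ is positive. By Lemma \ref{lem:trace}, its normalized trace is $\tr(e^i_n)-\tr(e^i_m)$. The bounded sequence $\tr(e^i_n)$ is therefore nondecreasing, and so it converges. By Lemma \ref{lem:small}, every positive $x\in\End(F_n)$ satisfies $\|x\|\le d(Y)^2\tr(x)$. It follows that $\Phi_{m,n}(e^i_m)\approx e^i_n$ for all $i$. Taking differences gives
\[(c^i_{m,n})^2=u^{i*}_n\,\Phi_{m,n}(u^i_mu^{i*}_m)\,u^i_n\approx1.\]
The isometries $\alpha=w_{m,n}u^i_n$ and $\beta=(u^i_m\otimes1)w^{T^i}_{m,n}$ satisfy $\alpha^*\beta=c^i_{m,n}$. Hence $\|\alpha-\beta\|^2=2-2c^i_{m,n}\approx0$.
\end{proof}

\begin{cor}\label{cor:Phi}
Let $F=Y\otimes S$ and $F'=Y'\otimes S'$ for rays $S$ and $S'$, with isometries $w$ and $w'$ as above. Then
\[\Phi_{m,n}\colon\Hom(F_m,F'_m)\to\Hom(F_n,F'_n),\qquad\Phi_{m,n}(x)=(w'_{m,n})^*(x\otimes1)w_{m,n},\]
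is bijective for all $n>m$ with $m$ sufficiently large.
\end{cor}

\begin{proof}
Let $u^j_n\colon T^j_n\to F_n$ and $v^i_n\colon R^i_n\to F'_n$ be given by Proposition \ref{prop:conv}. By Lemma \ref{lem:meet}, for large $n$ the morphisms $v^i_nu^{j*}_n$ with $R^i=T^j$ form a basis of $\Hom(F_n,F'_n)$. The entries of the matrix of $\Phi_{m,n}$ in these bases are
\[v^{a*}_n\,\Phi_{m,n}(v^i_mu^{j*}_m)\,u^b_n\ \approx\ (w^{R^a}_{m,n})^*\big(v^{a*}_mv^i_mu^{j*}_mu^b_m\otimes1\big)w^{T^b}_{m,n}=\delta_{ai}\delta_{jb},\]
where $R^a=T^b$. So the matrix tends to the identity as $m\to\infty$, uniformly in $n$.
\end{proof}

Patzt's stability degree is defined through the coinvariants $\tau_{n,a}V_n=\C\otimes_{A_{n-a}}V_n$. For each fixed $a$, these always stabilize.

\begin{cor}
Let $V$ be a finitely generated $\CA$-module and let $a\in\mathbb N$. Then the map $\phi_*\colon\tau_{n,a}V_n\to\tau_{n+1,a}V_{n+1}$ is bijective for all large $n$.
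\end{cor}

\begin{proof}
By \eqref{eq:free} we have $\tau_{n,a}M(m)_n\cong q^a_nA_nq^m_n=\Hom(F^m_n,F^a_n)$, and $\phi_*$ corresponds to $\Phi_{n,n+1}$. So Corollary \ref{cor:Phi} settles the case of free modules. Since $\tau_{n,a}$ is right exact, $\phi_*$ is eventually surjective for $V$. A sequence of surjections between finite-dimensional spaces eventually consists of bijections.
\end{proof}

\begin{proof}[Proof of Theorem \ref{D}]
Write $q_n=q^1_n=1_1\otimes p_{n-1}$ and put $e_n=q_n-p_n$. Since $\varepsilon_n(e_n)=0$, we have $p_{n+1}q_{n+1}(e_n\otimes1_1)=0$. So the images of the $e_n$ form a subsystem of $F^1$. By Proposition \ref{prop:noeth}, there is an $r\ge1$ such that $e_{n+1}$ is the projection onto the image of $q_{n+1}(e_n\otimes1_1)$ for all $n\ge r$.

Let $n\ge r$, and let $h$ be the largest projection below both $q_{n+1}$ and $p_n\otimes1_1$. Then
\[hq_{n+1}(e_n\otimes1_1)=h(p_ne_n\otimes1_1)=0.\]
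Hence $he_{n+1}=0$, which means $h\le p_{n+1}$. The reverse inequality follows from \eqref{eq:sub}. Thus
\[p_{n+1}=(1_1\otimes p_n)\wedge(p_n\otimes1_1)\qquad\text{for all }n\ge r.\]
Homomorphisms of finite-dimensional C$^*$-algebras preserve meets of projections, so (a) follows by induction on $n$. The argument remains valid if $r$ is increased.

For (b), take $F=F'=F^1$ in Corollary \ref{cor:Phi}. Here $\End(F^1_n)=q_nA_nq_n$ and $\Phi_{m,n}(x)=q_n(x\otimes1_{n-m})q_n$. Increase $r$ so that $\Phi_{r+1,n+1}$ is bijective for all $n\ge r$, and let $b_1,\dots,b_k$ be a basis of $\End(F^1_{r+1})$. Then $k\le d(X)^2$ by Lemma \ref{lem:small}. The elements $q_{n+1}(b_i\otimes1_{n-r})q_{n+1}$ form a basis of $q_{n+1}A_{n+1}q_{n+1}$, and this algebra contains $p_{n+1}$.
\end{proof}

We close with three examples that show the limits of the theorems.

\begin{rem}\label{rem:range}
The stable range cannot be bounded in terms of $d(X)$, even for $M(1)$. Let $\T$ be the representation category of $\mathrm O(2)\times\mathrm U(1)$, and let $z$ be the standard character of $\mathrm U(1)$. Let $\rho_j$ be the representation of $\mathrm O(2)$ induced from the $j$th character of $\mathrm{SO}(2)$. It is simple for $j\ge1$ and has length two for $j=0$.

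Fix $N\ge2$ and put $X=\rho_1\oplus\rho_Nz$. Then $d(X)=4$, and there is an augmentation with $X_n=\rho_n$ for $n\ge1$. The module $M(1)_{n+1}$ has the same length as
\[X\otimes\rho_n\cong\rho_{n+1}\oplus\rho_{n-1}\oplus\rho_{n+N}z\oplus\rho_{|n-N|}z.\]
This length is $5$ for $n=N$ and $4$ for $n>N$.
\end{rem}

\begin{rem}\label{rem:growth}
Dimensions need not grow polynomially. Let $\T$ be the category of finite-dimensional Hilbert spaces graded by the free group on $g$ and $y$. Put $h=ygy^{-1}$ and $X=g\oplus y\oplus h\oplus h$. A positive word in $g,y,h$ with product $g^n$ contains no letter $y$, and $g,h$ generate a free group freely. So $g^n$ occurs exactly once in $X^n$, and there is an augmentation with $X_n=g^n$. Since $yg^{n-1}=h^{n-1}y$, we have $\dim M(1)_n\ge2^{n-1}$.
\end{rem}

\begin{rem}
In Theorem \ref{C}, unitarity cannot be weakened to rigidity and semisimplicity. The Delannoy category of Harman--Snowden--Snyder \cite{HSS} has both of these properties. Its simple objects $L_j$, indexed by the constant words $\bullet^j$, satisfy
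\[L_j\otimes L_1\cong L_j^{\oplus j}\oplus L_{j+1}^{\oplus(j+1)}\]
by the tensor product rule of \cite[\S7]{HSS}, and $L_0$ is the unit. For $X=L_0\oplus L_1$, the constant sequence $S_n=L_0$ is a ray. The sequence $L_1\otimes S_n=L_1$ is not, because $[L_1\otimes X:L_1]=2$.
\end{rem}

\end{document}
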